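\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\pf}{\medskip\noindent{\sl Proof--} }
\newcommand{\fin}{\hfill$\Box$}

\begin{document}

\title{A short proof of the rigidity theorem for pre-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Livernet's theorem: a pre-Lie algebra with a
compatible connected nonassociative permutative coproduct is isomorphic
to the space of rooted trees on its primitive elements. The argument
uses no idempotent, no iterated coproduct and no cofreeness result. It
rests on the fact that cutting a branch at the root of a tree is a de
Rham differential, so that the Poincar\'e lemma applies.
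\end{abstract}

\maketitle

\section*{Introduction}

A rigidity theorem says that a connected bialgebra of a given type is
determined by the vector space of its primitive elements. The model is
the theorem of Hopf, Leray and Borel on commutative and cocommutative
Hopf algebras (see \cite{MM65}). For pre-Lie algebras such a theorem was
found by Livernet \cite{Li06}, with a coproduct which is nonassociative
permutative (NAP for short). It now serves as a freeness criterion, for
instance for typed trees in Foissy \cite{Fo18} and for finite posets in
Ayadi \cite{Ay22}. It reads as follows.

\medskip

\noindent{\bf Theorem--} {\it In characteristic zero, let $H$ be a
pre-Lie algebra carrying a connected NAP coproduct such that
$$\Delta(a\circ b)=a\otimes b+\Delta(a)\circ b.$$
Then $H$ is isomorphic, as an algebra and as a coalgebra, to the space
$\RT(\Prim H)$ of rooted trees labeled by its primitive elements.}

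\medskip

The hard point is that $\Prim H$ generates $H$. In \cite{Li06} this comes
from an explicit idempotent of $H$, whose properties are established by
several inductions on binomial sums. Loday \cite{Lo08} placed the theorem
in a general operadic setting, by means of a universal idempotent. His
result was extended by Livernet, Mesablishvili and Wisbauer \cite{LMW15}
using entwined monads, and by Burgunder and Delcroix-Oger \cite{BD17}
using confluence laws. To apply these general theorems one must first
describe the cofree NAP coalgebra and identify it with the free pre-Lie
algebra. The same description is needed for the usual shortcut, in which
one embeds $H$ in the cofree coalgebra and shows that the composite
$\RT(\Prim H)\to H\to\RT(\Prim H)$ is an automorphism.

We construct neither an endomorphism of $H$ nor a map out of $H$. Put
$V=\Prim H$. A tree is a root label times a commutative monomial in its
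branches, and the coproduct of $\RT(V)$ differentiates this monomial. The
NAP relation says that $\Delta(x)$ is a closed $1$-form. Thus, if $x\in H$
and $\Delta(x)$ is already expressed in terms of trees, we can integrate
it, and $x$ differs from the integral by a primitive element. The
integration is a computation of a few lines (the fundamental lemma
\ref{fund}). The only result we quote is the description of free pre-Lie
algebras by Chapoton and Livernet \cite{CL01}, which involves no coproduct
and is the starting point of \cite{Li06} as well.

The structures on trees, and the plan of comparing $\RT(V)$ with $H$
through the canonical morphism, are taken from \cite{Li06}. The
injectivity argument is the classical one for connected coalgebras,
as in \cite{MM65} and \cite{Li06}. The fundamental lemma is the
polynomial Poincar\'e lemma with its usual proof by Euler's identity; it
can also be seen as a dual form of the description of free NAP algebras
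by Dzhumadil'daev and L\"ofwall \cite{DL02}. Our contribution is to use
it in place of the idempotent.

\medskip

Sections 1 and 2 set up the product and the coproduct on trees. Section 3
deduces the theorem from the fundamental lemma, and section 4 proves the
lemma. Section 5, on which the proof does not depend, recovers cofreeness
and Livernet's idempotent as consequences.

\medskip

\noindent{\bf Notation.} We work over a field of characteristic zero.
Vector spaces may have any dimension and carry no grading. We write
$\tau(a\otimes b\otimes c)=a\otimes c\otimes b$, and
$\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$.


\section{Pre-Lie algebras and grafting of trees}

\subsection{Pre-Lie algebras}
A product $\circ$ on a vector space $H$ is {\sl pre-Lie} when
$(a\circ b)\circ c-a\circ(b\circ c)$ is symmetric in $b$ and $c$. We let
$H$ act on $H\otimes H$ by
$$(a\otimes b)\circ c=(a\circ c)\otimes b+a\otimes(b\circ c).$$

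\subsection{Rooted trees}
Let $V$ be a vector space with a chosen basis. By a {\sl tree} we mean an
isomorphism class of finite nonplanar rooted trees whose vertices are
labeled by basis elements. The trees form a basis of a vector space
$\RT(V)$. We write $B(v,T_1,\ldots,T_k)$ for the tree with root labeled
$v$ and with branches $T_1,\ldots,T_k$, taken in any order. Its
{\sl arity} is $k$ and its {\sl degree} is its number of vertices. If
$\RT_k$ is the span of the trees of arity $k$, then
$$\RT(V)=\bigoplus_{k\geq 0}\RT_k,\qquad \RT_0=V.$$

Given two trees $S,T$ and a vertex $u$ of $S$, we form $S\circ_u T$ by
joining the root of $T$ to $u$ with a new edge; its root is that of $S$.
This yields two bilinear products:
$$S\circ T=\sum_{u} S\circ_u T,\qquad
S\cdot T=S\circ_{\mathrm{root}}T.$$
The second one is known as the Butcher product.

\subsection{Theorem}\label{CL}\cite[Corollary 1.10]{CL01}
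{\it The algebra $(\RT(V),\circ)$ is pre-Lie and is freely generated by
$V$. That is, it is generated by $V$, and each linear map from $V$ to a
pre-Lie algebra $H$ extends to a morphism of algebras $\RT(V)\to H$.}


\section{Nonassociative permutative coalgebras}

\subsection{Definitions}\label{defs}
Let $C$ be a vector space with a linear map $\Delta:C\to C\otimes C$. Set
$$d=(\Id-\tau)(\Delta\otimes\Id):C^{\otimes 2}\to C^{\otimes 3},$$
and call $\omega\in C^{\otimes 2}$ {\sl closed} if $d\omega=0$. The
coproduct $\Delta$ is {\sl NAP} if $d\Delta=0$. It is {\sl connected} if
$C$ is the union of the subspaces
$$C_1=\Prim C=\Ker\Delta,\qquad
C_n=\Big\{x\in C\ \Big|\ \Delta(x)\in\sum_{i=1}^{n-1}C_i\otimes
C_{n-i}\Big\}.$$
A {\sl morphism of coalgebras} is a linear map $f$ such that
$\Delta f=(f\otimes f)\Delta$. It then satisfies
\begin{equation}\label{nat}
d\,(f\otimes f)=f^{\otimes 3}\,d.
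\end{equation}

\subsection{The coproduct of trees}
On $\RT(V)$ we sum over all ways of cutting one edge at the root:
$$\Delta B(v,T_1,\ldots,T_k)=\sum_{i=1}^k
B(v,T_1,\ldots,\widehat{T_i},\ldots,T_k)\otimes T_i.$$
This coproduct is NAP, because $(\Delta\otimes\Id)\Delta$ is a sum over
all ordered pairs of distinct edges at the root. It is connected,
because a tree of degree $n$ is cut into two trees whose degrees add up
to $n$.

\subsection{Lemma}\label{cut}
{\it For any trees $S$ and $T$,}
\begin{align}
\Delta(S\circ T)&=S\otimes T+\Delta(S)\circ T,\label{law}\\
\Delta(S\cdot T)&=S\otimes T+\sum (S_{(1)}\cdot T)\otimes S_{(2)}.
\label{lawroot}
\end{align}

\pf The edges at the root of $S\circ_u T$ are the edges at the root of
$S$, together with the new edge when $u$ is the root. Cutting the new
edge gives $S\otimes T$. Cutting an old edge, which splits $S$ into
$S'\otimes S''$, gives $(S'\circ_u T)\otimes S''$ or
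$S'\otimes(S''\circ_u T)$, according to which piece contains $u$. Sum
over all $u$ to get (\ref{law}), and take $u$ to be the root to get
(\ref{lawroot}).\fin


\section{The main theorem}

\subsection{Main Theorem}\label{main}\cite[Theorem 3.4]{Li06}
{\it Let $(H,\circ)$ be a pre-Lie algebra and let $\Delta$ be a connected
NAP coproduct on $H$ such that
\begin{equation}\label{lawH}
\Delta(a\circ b)=a\otimes b+\Delta(a)\circ b\qquad\text{for all }a,b\in H.
\end{equation}
Put $V=\Prim H$. The morphism of pre-Lie algebras $\phi:\RT(V)\to H$
which extends the inclusion of $V$ is an isomorphism of pre-Lie algebras
and of NAP coalgebras.}

\medskip

We derive this from the next statement, which concerns trees alone.

\subsection{Fundamental Lemma}\label{fund}
{\it For every vector space $V$, the coproduct of $\RT(V)$ has the
following two properties.
\begin{itemize}
\item[1)] Its kernel is $V$.
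\item[2)] Every closed element of $\RT(V)^{\otimes 2}$ lies in its image.
\end{itemize}}

\subsection{Proof of the main theorem}
The map $\phi$ exists by theorem \ref{CL}.

\smallskip

{\sl It is a morphism of coalgebras.} The elements $a\in\RT(V)$ such that
$\Delta\phi(a)=(\phi\otimes\phi)\Delta(a)$ form a subspace $E$ containing
$V$. For $a,b\in E$, relations (\ref{lawH}) and (\ref{law}) give
\begin{align*}
\Delta\phi(a\circ b)
&=\phi(a)\otimes\phi(b)+\Delta(\phi(a))\circ\phi(b)\\
&=(\phi\otimes\phi)\big(a\otimes b+\Delta(a)\circ b\big)
=(\phi\otimes\phi)\Delta(a\circ b).
\end{align*}
So $E$ is a subalgebra containing $V$, and $E=\RT(V)$.

\smallskip

{\sl It is injective.} Let $F_n$ be the span of the trees of degree at
most $n$, so that $F_0=0$. Suppose that $\phi$ is injective on $F_{n-1}$,
and let $a\in F_n$ satisfy $\phi(a)=0$. Then $\Delta(a)$ lies in
$F_{n-1}\otimes F_{n-1}$ and is killed by $\phi\otimes\phi$, hence
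$\Delta(a)=0$. By property 1) we have $a\in V$, and so $a=\phi(a)=0$.

\smallskip

{\sl It is surjective.} Suppose that $H_i\subset\Ima\phi$ for all $i<n$,
and let $x\in H_n$. By the definition of $H_n$ we can write
$\Delta(x)=(\phi\otimes\phi)(\omega)$ with $\omega\in\RT(V)^{\otimes 2}$.
By (\ref{nat}) and the NAP relation in $H$,
$$\phi^{\otimes 3}(d\omega)=d\Delta(x)=0.$$
Since $\phi$ is injective, $\omega$ is closed, and property 2) provides
$t\in\RT(V)$ with $\Delta(t)=\omega$. Then $\Delta(x-\phi(t))=0$, that
is, $x-\phi(t)\in V\subset\Ima\phi$. Hence $x\in\Ima\phi$. As $H$ is the
union of the $H_n$, the map $\phi$ is onto.\fin


\section{Proof of the fundamental lemma}

Let $m(S\otimes T)=S\cdot T$. Cutting a branch and grafting it back on
the root restores the tree, so we have Euler's identity
\begin{equation}\label{euler}
m\Delta=k\,\Id\quad\text{on }\RT_k.
\end{equation}

\subsection{Proof of property 1)}
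In characteristic zero, (\ref{euler}) shows that $\Ker(m\Delta)=\RT_0=V$.
Therefore $V\subset\Ker\Delta\subset\Ker(m\Delta)=V$.\fin

\subsection{Proof of property 2)}
Let $\omega$ be closed, and write it as a finite sum $\sum_k\omega_k$
with $\omega_k\in\RT_k\otimes\RT(V)$. The map $d$ lowers the arity of the
first factor by exactly one, so each $\omega_k$ is closed. We use in turn
(\ref{lawroot}), the closedness of $\omega_k$, and (\ref{euler}):
\begin{align*}
\Delta m(\omega_k)
&=\omega_k+(m\otimes\Id)\,\tau\,(\Delta\otimes\Id)(\omega_k)\\
&=\omega_k+(m\Delta\otimes\Id)(\omega_k)=(k+1)\,\omega_k.
\end{align*}
Hence $\omega=\Delta\big(\sum_k\frac{1}{k+1}\,m(\omega_k)\big)$.\fin


\section{Recovering cofreeness and the idempotent}

The proof of the main theorem is complete. Its conclusion is also
expressed in \cite{Li06} by saying that $H$ is a free pre-Lie algebra and
a cofree connected NAP coalgebra. The first half is theorem \ref{CL}. The
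second half is the next proposition, which is \cite[Theorem 2.10]{Li06}
and follows from the same lemma.

\subsection{Proposition}
{\it Let $\pi:\RT(V)\to V$ be the projection onto $\RT_0$. For every
connected NAP coalgebra $C$ and every linear map $f:C\to V$, there is
exactly one morphism of coalgebras $g:C\to\RT(V)$ with $\pi g=f$.}

\pf Put $C_0=0$. An immediate induction gives $C_{n-1}\subset C_n$, whence
$\Delta(C_n)\subset C_{n-1}\otimes C_{n-1}$. Suppose that $g$ exists and
is unique on the subcoalgebra $C_{n-1}$, and let $x\in C_n$. The tensor
$(g\otimes g)\Delta(x)$ is closed by (\ref{nat}). By lemma \ref{fund}
there is a unique $t\in\RT(V)$ such that
$\Delta(t)=(g\otimes g)\Delta(x)$ and $\pi(t)=f(x)$. We must set
$g(x)=t$. The uniqueness of $t$ shows that this map is linear and extends
the given one on $C_{n-1}$.\fin

\medskip

Finally we obtain a product formula for the idempotent. Write $\mu$ for
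the pre-Lie product of $H$, and $H^2=\Ima\mu$.

\subsection{Corollary}
{\it Under the hypotheses of theorem \ref{main} we have
$H=\Prim H\oplus H^2$, and the projector onto $\Prim H$ along $H^2$ is
$$e=\prod_{k\geq 1}\Big(\Id-\frac1k\,\mu\Delta\Big),$$
where the partial products are eventually constant on each element.}

\pf We may take $H=\RT(V)$. Let $e_n$ be the product of the first $n$
factors; these factors commute, and they fix $V$ pointwise. Applied to a
tree $T$ of arity $k\geq1$, the map $\mu\Delta$ cuts a branch and grafts
it either on the root or on another branch. So $\mu\Delta(T)-kT$ lies in
$\RT_{k-1}$, and is zero if $k=1$. By induction on $k$, the map $e_n$
kills $\RT_k$ whenever $1\leq k\leq n$. Thus $e$ is the projector onto
$V$ along $\bigoplus_{k\geq1}\RT_k$. This last space contains $H^2$,
since a product is a combination of trees of degree at least $2$. It is
contained in $H^2$, since $\Id-e_n$ takes its values in $\Ima\mu$.\fin

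\medskip

The idempotent of \cite[Lemma 3.7]{Li06} projects onto $\Prim H$ and
vanishes on $H^2$, so it coincides with $e$.


\begin{thebibliography}{9}

\bibitem{Ay22} M. Ayadi, \emph{Free pre-Lie algebras of finite posets},
arXiv:2206.04347.

\bibitem{BD17} E. Burgunder and B. Delcroix-Oger, \emph{Confluence laws
and Hopf-Borel type theorem for operads}, arXiv:1701.01323.

\bibitem{CL01} F. Chapoton and M. Livernet, \emph{Pre-Lie algebras and
the rooted trees operad}, Internat. Math. Res. Notices (2001), no.~8,
395--408.

\bibitem{DL02} A. Dzhumadil'daev and C. L\"ofwall, \emph{Trees, free
right-symmetric algebras, free Novikov algebras and identities}, Homology
Homotopy Appl. \textbf{4} (2002), no.~2, 165--190.

\bibitem{Fo18} L. Foissy, \emph{Algebraic structures on typed decorated
rooted trees}, arXiv:1811.07572.

\bibitem{Li06} M. Livernet, \emph{A rigidity theorem for pre-Lie
algebras}, J. Pure Appl. Algebra \textbf{207} (2006), 1--18;
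arXiv:math/0504296.

\bibitem{LMW15} M. Livernet, B. Mesablishvili and R. Wisbauer,
\emph{Generalised bialgebras and entwined monads and comonads}, J. Pure
Appl. Algebra \textbf{219} (2015), 3263--3278; arXiv:1403.4126.

\bibitem{Lo08} J.-L. Loday, \emph{Generalized bialgebras and triples of
operads}, Ast\'erisque \textbf{320} (2008).

\bibitem{MM65} J. W. Milnor and J. C. Moore, \emph{On the structure of
Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\end{thebibliography}

\end{document}
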